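# The cut locus of the free rigid body and of its Lorentzian counterpart

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cut time of every geodesic, the cut locus and the diameter for all left-invariant Riemannian and sub-Riemannian metrics on SU(2) and SO(3) without axial symmetry. In particular, a free motion of any physical rigid body is length-minimizing exactly until the body first differs from its initial position by a half-turn. The same formula gives the cut time for all globally hyperbolic metrics $I_1u_1^2-I_2u_2^2-I_3u_3^2$ with $I_2\ne I_3$ on the universal cover of $\mathrm{SL}_2(\mathbb R)$. There the cut locus is an infinite chain of discs.

## 1. Introduction

### Known results

Geodesics of left-invariant metrics on SO(3) are the motions of the Euler top, integrated by Jacobi in 1849. The time at which they stop minimizing has been known only when two moments of inertia coincide. In that case Sakai [Sk] and Podobryaev–Sachkov [PS] found the cut loci, and Bates–Fassò [BF] found the conjugate locus. The diameters are in [PS, P3]. Boscain–Rossi [BR] solved the axisymmetric sub-Riemannian problem.

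The case of three distinct moments is recorded as open in the conclusion of [PS] and in the introduction of [BS], which refers to Berger [Be, §6.5.4]. Partial results include computations of Jacobi fields [BCPS], upper bounds for the sub-Riemannian cut time [BS], and diameter estimates by comparison with Berger spheres [La].

Podobryaev [P1] poses the Lorentzian problem on $\widetilde{\mathrm{SL}}_2(\mathbb R)$ for arbitrary $I_1,I_2,I_3$. He finds the cut locus for $I_1=I_2<I_3$ and for its sub-Lorentzian limit. The case $I_2=I_3$ is treated in [P2]. Longest arcs are shown to exist in [Ex] when the future cone lies strictly inside the Killing cone.

All these determinations of cut loci use a one-parameter isotropy group. We remove that assumption.

### Setting

Fix $\varepsilon=\pm1$. Consider the algebra with basis $e_0=1,e_1,e_2,e_3$ and relations
$$e_1^2=-1,\qquad e_2^2=-\varepsilon,\qquad e_1e_2=-e_2e_1=e_3 .$$
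Put $\langle x,y\rangle=\sum\varepsilon_lx_ly_l$ with $(\varepsilon_0,\dots,\varepsilon_3)=(1,1,\varepsilon,\varepsilon)$. The elements of norm one form SU(2) if $\varepsilon=1$, and $\mathrm{SL}_2(\mathbb R)$ if $\varepsilon=-1$. In the second case we work on the universal cover.

The left-invariant metric is
$$I_1u_1^2+\varepsilon I_2u_2^2+\varepsilon I_3u_3^2,\qquad u=q^{-1}\dot q .$$
Lengths in [PS, P1] are twice ours. Write $a_l=1/I_l$ and $A=\operatorname{diag}(a_1,a_2,a_3)$. The value $a_l=0$ means the constraint $u_l=0$. We consider two cases.

* **Compact case:** $\varepsilon=1$ and $0\le a_1<a_2<a_3$. Up to automorphism these are all the non-axisymmetric left-invariant Riemannian and sub-Riemannian structures.
* **Lorentzian case:** $\varepsilon=-1$ and $0\le a_2<a_3<a_1$, with future direction $u_1>0$.

Unit-speed geodesics from $1$ (future timelike in the Lorentzian case) are the solutions of
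$$\dot q=q\,Am,\qquad \dot m=[m,Am],\qquad q(0)=1,\quad m(0)=p\in\Sigma .$$
Here $\Sigma$ is the set of imaginary $p$ with $\langle Ap,p\rangle=1$, and also $p_1>0$ in the Lorentzian case. The first integral
$$\kappa=\langle m,m\rangle$$
ranges from $I_3$ to $I_1$ in the compact case, and over $(-\infty,I_1]$ in the Lorentzian case. The *cut time* is the supremum of those $t$ for which the geodesic is shortest (respectively longest) on $[0,t]$.

Put $a_0=1/\kappa$ and
$$F(x)=4(1-\kappa x)(x-a_1)(x-a_2)(x-a_3).$$
Define $\lambda_l(t,\kappa)$ and $\theta_l(t,\kappa)$ by
$$\ddot\lambda_l=\tfrac12F_x(\lambda_l),\quad \lambda_l(0)=a_l,\quad\dot\lambda_l(0)=0,\qquad \theta_l=\sqrt\kappa\int_0^t\lambda_l .$$
We use $l=0,1,2,3$ in the compact case and only $l=2,3$ in the Lorentzian case.

Since $\dot\lambda_l^2=F(\lambda_l)$, each $\lambda_l$ stays in a *band* between two roots of $F$. In the compact case the lower band is $[a_1,\min(a_0,a_2)]$ and the upper band is $[\max(a_0,a_2),a_3]$. In the Lorentzian case the band is $[a_2,a_3]$. With $J$ the band containing $a_3$, put
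$$P(\kappa)=\int_J\frac{dx}{\sqrt{F(x)}},\qquad \Theta(\kappa)=\sqrt\kappa\int_J\frac{x\,dx}{\sqrt{F(x)}} .$$
Finally, put $T(\kappa)=\infty$ for $\kappa\le0$, and for $\kappa>0$ put
$$\boxed{\,T(\kappa)=\text{the time at which }\max(\theta_2,\theta_3)=\pi .\,}$$
The function $T$ is continuous with values in $(0,\infty]$.

### Results

In the compact case, Lemma 4 shows that $\Theta(\kappa)=\pi$ has at most one root $\kappa_-$ in $(I_3,I_2)$ and at most one root $\kappa_+$ in $(I_2,I_1)$.

**Theorem A (SU(2)).** Let $0\le a_1<a_2<a_3$.

1. Every geodesic has cut time $T(\kappa)$.
2. If $I_1\le I_2+I_3$, the cut locus of $1$ is a closed topological 2-disc in $\{q_3=0\}$. Otherwise it is a chain of three closed discs: a middle disc in $\{q_3=0\}$, and two outer discs in $\{q_2=0\}$ attached to it at the single points $e_1$ and $-e_1$. If $a_1=0$, each outer disc lacks one boundary point, the identity.
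3. The diameter is $\pi\sqrt{I_3}$ if $a_3^2\ge4(a_3-a_1)(a_3-a_2)$, and $P(\kappa_-)$ otherwise.

**Theorem B (SO(3)).** Give $\mathrm{SO}(3)=\mathrm{SU}(2)/\pm1$ the induced structure. A geodesic first reaches a half-turn at the time $T_0(\kappa)$ at which $\theta_0=\pi/2$. Its cut time is $\min(T_0,T)$.

1. If $I_1\le I_2+I_3$, the cut time is always $T_0$. The cut locus is the projective plane of half-turns, and the diameter is $\frac\pi2\sqrt{I_1}$.
2. Otherwise the cut locus is this plane together with the two outer discs of Theorem A, and the diameter is $P(\kappa_+)$.

The inequality $I_1\le I_2+I_3$ is exactly the condition for the $I_l$ to be the moments of inertia of a mass distribution.

**Theorem C ($\widetilde{\mathrm{SL}}_2(\mathbb R)$).** For finite positive $I_l$, the Lorentzian metric is globally hyperbolic if and only if $I_1<\min(I_2,I_3)$. Let $0<a_2<a_3<a_1$.

1. Every timelike geodesic has cut time $T(\kappa)$. Null geodesics have no cut points.
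2. The future cut locus of $1$ is an infinite chain of closed 2-discs, lying alternately in $\{q_2=0\}$ and $\{q_3=0\}$. Consecutive discs meet in one point of the axis $\exp(\mathbb Re_1)$, and there are no other intersections.

Timelike geodesics also have cut time $T(\kappa)$ in the sub-Lorentzian case $a_2=0$.

**An application.** Lauret [La] proved that the first positive Laplace eigenvalue on SU(2) is $\nu=\min(a_1+a_2+a_3,\,4a_1+4a_2)$. He raised the possibility that the extrema of $\nu\cdot\operatorname{diam}^2$ are attained by Berger spheres, for which it is at least $(1+\sqrt3/2)\pi^2$. This fails for the infimum. For $(a_1,a_2,a_3)=(\frac14,3,4)$, Theorem A gives the smaller value $\frac{29}{16}\pi^2$.

### Method and standard facts

The use of discrete symmetries together with a covering argument follows Sachkov [Sc] and [PS]. The main new ingredients are a representation of the coordinates of a geodesic by phases depending only on $(t,\kappa)$ (Lemma 1), and two sign arguments (Proposition 5 and Lemma 6). The chord computation in Lemma 1 is a form of the classical addition law on an intersection of two quadrics.

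We use the following standard facts [ABB; BEE, Chs. 3, 4, 9, 10].

* In the compact case, shortest curves exist and are geodesics as above. (The sub-Riemannian structure is contact.)
* In a globally hyperbolic spacetime, longest curves between causally related points exist and are geodesics, and the distance is continuous.
* In both settings a geodesic is not optimal beyond a conjugate point. Nor is it optimal beyond a *Maxwell point*, where it meets another geodesic from $1$ of the same length.
* In a globally hyperbolic spacetime, a timelike cut point is conjugate or is reached by two longest geodesics.

## 2. The phase formula

For imaginary $x,y$ put $x\times y=\frac12[x,y]$, so that $\langle x\times y,z\rangle=\varepsilon\det(x,y,z)$. Euler's equations read
$$\dot m_1=2\varepsilon(a_3-a_2)m_2m_3,\quad \dot m_2=2(a_1-a_3)m_3m_1,\quad \dot m_3=2(a_2-a_1)m_1m_2 .$$
Their nonconstant periodic solutions are
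$$(m_2,m_j,m_k)=(\alpha_2\operatorname{sn}\varphi,\ \alpha_j\operatorname{cn}\varphi,\ \alpha_k\operatorname{dn}\varphi),\tag{1}$$
with $\varphi$ affine in time and modulus in $(0,1)$. Here $(j,k)=(1,3)$ in the compact case with $\kappa<I_2$, and $(j,k)=(3,1)$ otherwise. These orbits are not planar.

For $l\ge1$ let $\sigma_l$ change the sign of the $l$-th coordinate, and let $\sigma_0=-\mathrm{id}$. For every $l$, the curve $s\mapsto\sigma_lm(t-s)$ again solves Euler's equations.

We label a geodesic arc by its length $t$ and its *midpoint momentum* $n=m(t/2)\in\Sigma$. Its endpoint is denoted $E(t,n)=q(t)$. Conservation of spatial momentum and the Gauss lemma give
$$\xi:=qm=pq,\qquad \langle\xi,\delta q\rangle=\delta t,\tag{2}$$
where $\delta$ denotes any variation of $(t,n)$.

For $\kappa\le0$, we interpret $\cos\theta_l$ and $\sin\theta_l/\sqrt\kappa$ as real entire functions of $\kappa$ and $\int_0^t\lambda_l$.

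**Lemma 1.** There are real analytic functions $\rho_l(t,n)$ such that, for $l\ge1$,
$$q_l=\rho_l\frac{\sin\theta_l}{\sqrt\kappa},\qquad \xi_l=\rho_l\cos\theta_l,\qquad \operatorname{sgn}\rho_l=\operatorname{sgn}n_l .$$
In the compact case also
$$q_0=\rho_0\frac{\cos\theta_0}{\sqrt\kappa},\qquad\xi_0=-\rho_0\sin\theta_0,\qquad\rho_0>0 .$$
For $k=1$, and in the compact case also for $k=3$,
$$\sum_{l\in\{1,2,3\}\setminus\{k\}}\varepsilon_l(\lambda_l-a_k)\rho_l^2=1-\kappa a_k.\tag{3}$$

*Proof.* Fix $l$ and put $v=m(t)-\sigma_lp$. If $B$ is a linear combination of $A$ and the identity, the conservation laws give
$$\langle Bm,v\rangle=\tfrac12\langle Bv,v\rangle.\tag{4}$$

*Step 1: two identities.* For $r=r_0+y$, with $y$ and $u$ imaginary,
$$(ru)_0(rm)_0-r_0(rmu)_0=\tfrac12\big\langle u,\ \langle r,r\rangle m+rm\bar r\big\rangle .$$
Indeed, both sides equal $\langle u,\ r_0^2m+\langle y,m\rangle y+r_0\,y\times m\rangle$.

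Take $r=\bar e_lq$. Then $r_0=\varepsilon_lq_l$, $\langle r,r\rangle=\varepsilon_l$ and $rm\bar r=-\varepsilon_l\sigma_lp$. Choose $u=m$ and then $u=Am$. Since $\dot\xi=qm(Am)$, we get from (4)
$$\xi_l^2+\kappa q_l^2=\tfrac{\varepsilon_l}4\langle v,v\rangle,\qquad \dot q_l\xi_l-q_l\dot\xi_l=\tfrac{\varepsilon_l}4\langle Av,v\rangle.\tag{5}$$

*Step 2: the quotient $\Lambda=\langle Av,v\rangle/\langle v,v\rangle$ equals $\lambda_l$.* Assume for now that $t$ is small, $\kappa>0$, $p_1p_2p_3\ne0$, and the orbit has the form (1). Then $\Lambda(0)=a_l$.

Put $B=A-\Lambda$. By (4), $v$ is orthogonal to both $Bv$ and $Bm$, so $Bm\times Bv=\gamma v$ for some real $\gamma$. Differentiate $\langle Bv,v\rangle=0$, using $\dot m=2m\times Bm$:
$$\dot\Lambda\langle v,v\rangle=4\langle Bv,m\times Bm\rangle=4\gamma\langle m,v\rangle=2\gamma\langle v,v\rangle .$$

The operator $y\mapsto Bm\times By=\operatorname{adj}(B)(m\times y)$ has trace zero, and its principal $2\times2$ minors sum to $\det B\,\langle Bm,m\rangle$. For small $t\neq0$ it has the independent eigenvectors $m$ and $v$, with eigenvalues $0$ and $\gamma$. Hence $\gamma^2=-\det B\,\langle Bm,m\rangle$, which says that
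$$\dot\Lambda^2=F(\Lambda).$$
If $\Lambda$ were constant, (4) would put the orbit in a plane $\langle m,B\sigma_lp\rangle=\text{const}$. So $\Lambda$ is analytic and nonconstant. Therefore $\ddot\Lambda=\frac12F_x(\Lambda)$ and $\Lambda=\lambda_l$.

*Step 3: integration.* For $l\ge1$, (5) shows that $y=q_l/\xi_l$ solves $\dot y=\lambda_l(1+\kappa y^2)$ with $y(0)=0$. Thus $y=\tan\theta_l/\sqrt\kappa$. The formulas for $q_l$ and $\xi_l$ follow, with $\rho_l=\xi_l\cos\theta_l+\sqrt\kappa\,q_l\sin\theta_l$. In the same way $-\xi_0/q_0=\sqrt\kappa\tan\theta_0$, and we take $\rho_0=\sqrt\kappa\,q_0\cos\theta_0-\xi_0\sin\theta_0$. Moreover,
$$4\rho_l^2=\varepsilon_l\langle v,v\rangle,\qquad4\lambda_l\rho_l^2=\varepsilon_l\langle Av,v\rangle.\tag{6}$$
All these identities are analytic on the connected manifold $\mathbb R\times\Sigma$, so they hold everywhere.

*Step 4: signs and (3).* The two quadratic forms in (6) vanish together only at $v=0$. In the Lorentzian case this follows by considering $A-a_1$. So $\rho_l=0$ exactly when $m(t)=\sigma_lp$. By uniqueness for Euler's equations, this is equivalent to $\sigma_ln=n$. At $t=0$ we have $\rho_0=\sqrt\kappa$ and $\rho_l=n_l$ for $l\ge1$. Varying $t$ with $n$ fixed gives the signs.

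Finally, take $B=A-a_k$. By (4) and (6), the $l$-th term of (3) is $\frac12\langle Bm,m-\sigma_lp\rangle$. The two vectors $\sigma_lp$ sum to a multiple of $e_k$, which $B$ annihilates. This proves (3). ∎

**Lemma 2.** For $l\ge1$ we have $E(t,\sigma_ln)=\sigma_lE(t,n)$. If $\theta_l=\pi$, the endpoint is a Maxwell point when $n_l\ne0$ and a conjugate point when $n_l=0$.

*Proof.* The map $\sigma_l$ is an anti-automorphism. On the universal cover, $\sigma_2$ and $\sigma_3$ lift so as to preserve the coordinate $c=\arg(q_0+iq_1)\in\mathbb R$. The curve $s\mapsto\sigma_l\big(q(t-s)^{-1}q(t)\big)$ is the geodesic with momentum $\sigma_lm(t-s)$. This proves the first claim.

If $\theta_l=\pi$, then $q_l=0$, so $E(t,n)=E(t,\sigma_ln)$. If $n_l=0$, apply this to nearby points of the surface $\theta_l=\pi$. It shows that $E$ is not locally injective at $(t,n)$. ∎

From now on a prime denotes $\partial/\partial\kappa$ at fixed $t$.

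**Lemma 3.** Let $l\ge1$ and $t>0$. Suppose $w=1-\kappa\lambda_l$ does not vanish on $[0,t]$, and put $W=\int_0^t\lambda_l/w$. Then
$$\lambda_l'=-\tfrac12\dot\lambda_lW,\qquad \theta_l'=\frac{wW}{2\sqrt\kappa}\quad(\kappa\neq0),\qquad wW>0 .$$

*Proof.* For small $t$, differentiate $t=\pm\int_{a_l}^{\lambda_l}dx/\sqrt F$ in $\kappa$. This gives the first formula, which extends by analyticity. Both sides of the second formula vanish at $t=0$, and they have the same time derivative by the first. The inequality holds because $\lambda_l>0$ except possibly at isolated times. ∎

Consider an orbit (1), and put $\beta=1-\kappa a_k$. For $l=2,j$, the band of $\lambda_l$ contains neither $a_k$ nor a zero of $1-\kappa x$. For $0<t<T$, equation (3) says that the endpoint lies over an ellipse:
$$\frac{q_2^2}{R_2^2}+\frac{q_j^2}{R_j^2}=1,\qquad R_l(t,\kappa)^2=\frac{\beta\sin^2\theta_l}{\varepsilon_l\kappa(\lambda_l-a_k)}.\tag{7}$$
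Lemma 3 gives
$$\kappa(\log R_l^2)'=W(wX+\kappa s)-\frac1\beta,\qquad X=\sqrt\kappa\cot\theta_l,\quad s=\frac{\dot\lambda_l}{2(\lambda_l-a_k)}.\tag{8}$$

We also need to know which of $\theta_2,\theta_3$ is larger when $\kappa>0$ and $J=[a_2,a_3]$. Then $\lambda_2(t)=\lambda_3(t+P)$. So $\theta_3-\theta_2$ vanishes at $0$ and $P$, is strictly concave in between, and changes sign under the shift by $P$. Thus, for integers $i\ge0$,
$$\theta_2(iP)=\theta_3(iP)=i\Theta,\qquad(-1)^i(\theta_3-\theta_2)>0\ \text{ on }(iP,(i+1)P).\tag{9}$$

## 3. The compact case

We have $\theta_1<\theta_3$ for $t>0$. Hence $\theta_1,\theta_2,\theta_3$ all lie in $(0,\pi)$ when $0<t<T$.

**Lemma 4.** Let $I_3<\kappa<I_1$ and $\kappa\ne I_2$, with $j,k$ as in (1).

(a) Every $\lambda_l$ crosses its band in time $P$. We have $\theta_l(P)=\Theta$ in the upper band and $\theta_l(P)=\Theta-\pi/2$ in the lower band. In particular $T<2P$.

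(b) $\theta_2'$ and $\theta_j'$ are positive for $t>0$. On $(0,2P]$, $\theta_k'$ has the sign of $P-t$.

(c) $\Theta'>0$ on $(I_3,I_2)$ and $\Theta'<0$ on $(I_2,I_1)$. The root $\kappa_-$ exists if and only if $a_3^2<4(a_3-a_1)(a_3-a_2)$. The root $\kappa_+$ exists if and only if $I_1>I_2+I_3$.

*Proof.* (a) On the complement of the bands in $\mathbb C$, take the branch $y=\big(\prod_{l=0}^3(x-a_l)\big)^{1/2}\sim x^2$. On a large circle, $\oint dx/y=0$ and $\oint x\,dx/y=2\pi i$. Shrink the circle onto the two bands, which contribute with opposite signs. Since $F=4\kappa|y|^2$ on the bands, the two crossing times agree and the phase increments differ by $\pi/2$. Hence $\theta_3(2P)=2\Theta>\pi$.

(b), (c) The functions $\lambda_0$ and $\lambda_k$ share one band, and $\lambda_2$ and $\lambda_j$ share the other. Lemma 3 gives all of (b) except the sign of $y=\theta_k'$ on $[P,2P]$. With $w=1-\kappa\lambda_k$, it also gives
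$$w\dot y-\dot wy=\frac{\lambda_kw}{2\sqrt\kappa},\tag{10}$$
first for $t<P$ and then for all $t$ by analyticity. Since $w$ has a double zero at $P$, it follows that $y(P)=0$.

Differentiating the value of $\theta_k(P)$ from (a) now gives $P'=\sqrt\kappa\,\Theta'$. Differentiating the value of $\theta_l(2P)$ then gives
$$\theta_l'(2P)=2(1-\kappa a_l)\Theta'.$$
For $l=2$ the left side is positive, which determines the sign of $\Theta'$. The numbers $1-\kappa a_2$ and $1-\kappa a_k$ have opposite signs, so $y(2P)<0$. By (10), $y/|w|$ increases on $(P,2P]$. Hence $y<0$ there.

As $\kappa\to I_2$ the bands touch, so $P$ and $\Theta$ tend to infinity. At the two ends of the range of $\kappa$, one band shrinks to a point, and
$$\lim_{\kappa\to I_3}\Theta=\frac{\pi a_3}{2\sqrt{(a_3-a_1)(a_3-a_2)}},\qquad \lim_{\kappa\to I_1}\Theta=\frac\pi2+\frac{\pi a_1}{2\sqrt{(a_2-a_1)(a_3-a_1)}} .$$
Comparing these limits with $\pi$ finishes (c). ∎

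If $\kappa_-$ or $\kappa_+$ does not exist, set $\kappa_-=I_3$ or $\kappa_+=I_1$ respectively. For $\kappa\in(I_3,I_1)$ we then have $T<P$ on $(\kappa_-,\kappa_+)$ and $T>P$ outside $[\kappa_-,\kappa_+]$.

**Proposition 5.** The map $E$ is a local diffeomorphism on
$$U=\{(t,n):\ 0<t<T(\kappa),\ \ n_1,n_2,n_3>0\}.$$

*Proof.* On $U$ we have $I_3<\kappa<I_1$. Suppose a variation has $\delta q=0$. Then $\delta t=0$ by (2).

The vectors $q$ and $\eta=\xi/\sqrt\kappa$ are orthonormal, so $\delta\eta$ is orthogonal to both. For $l\ge1$ we have $\eta_l=q_l\cot\theta_l$, hence
$$\delta\eta_l=-\frac{q_l\theta_l'}{\sin^2\theta_l}\,\delta\kappa.\tag{11}$$
The vector $\eta\cos\theta_0+q\sin\theta_0$ has zeroth coordinate $0$. Its other coordinates are $\rho_l\cos(\theta_l-\theta_0)/\sqrt\kappa$. Pairing it with $\delta\eta$ gives
$$\delta\kappa\sum_{l=1}^3\frac{\rho_l^2}{\sin\theta_l}\,\theta_l'\cos(\theta_l-\theta_0)=0.\tag{12}$$
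We claim that $\delta\kappa=0$.

*Case $\kappa\ne I_2$, $t\ne P$.* The absolute difference of two phases from different bands increases strictly with time. It equals $\pi/2$ at $P$ and $\pi$ at $2P$. Since $t<2P$, the factor $\cos(\theta_l-\theta_0)$ has the sign of $P-t$ for $l=2,j$.

For the same reason, $\theta_k-\theta_2$ and $\theta_0-\theta_2$ lie in one open interval of length $\pi/2$. So $\cos(\theta_k-\theta_0)>0$. By Lemma 4(b), all three terms of the sum in (12) have the sign of $P-t$.

*Case $\kappa=I_2$.* Since $P\to\infty$ as $\kappa\to I_2$, all three terms are nonnegative by continuity. Let $l\in\{1,3\}$. Then $\lambda_l$ never reaches the double root $a_2$, so $\theta_l'>0$ by Lemma 3. Also $|\theta_l-\theta_0|$ is strictly increasing and at most $\pi/2$ for all time, so it is less than $\pi/2$. These two terms are therefore positive.

*Case $t=P$.* Here $\pi/2<\Theta<\pi$, and $s=0$ in (8). If $k=3$, then $\beta<0$ and $\theta_2=\theta_j=\Theta-\pi/2$, so (8) is positive for both $l=2$ and $l=j$. If $k=1$, then $\beta>0$ and $\theta_2=\theta_j=\Theta$, so (8) is negative for both. Differentiating (7) gives $\delta\kappa=0$.

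This proves the claim. By (11), only $\delta\eta_0$ can be nonzero. It vanishes too, because $\delta\eta\perp q,\eta$ and $(q_0,\eta_0)\ne(0,0)$. Thus $\delta\xi=0$ and $\delta p=\delta(\xi\bar q)=0$. The variation is trivial. ∎

### Proof of Theorem A

**Cut time.** By Lemma 2 the cut time is at most $T$.

By Lemma 1, $E$ maps the connected set $U$ into $Q=\{q\in S^3:q_1,q_2,q_3>0\}$, and maps the boundary of $U$ outside $Q$. If $a_1=0$, then $\Sigma$ is not compact. In that case $T\le\pi/(a_2\sqrt\kappa)$ shows that $E\to1\notin Q$ as $n\to\infty$.

So $E:U\to Q$ is a proper local diffeomorphism, hence a covering. Stereographic projection identifies $Q$ with an open octant of $\mathbb R^3$. Therefore $E:U\to Q$ is a bijection.

A shortest geodesic to a point of $Q$ has length at most its own $T(\kappa)$. By Lemma 1 it therefore belongs to $U$. Hence every arc in $U$ is shortest. By the symmetries of Lemma 2 and continuity, every arc with $t\le T$ is shortest.

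**Diameter.** The time at which $\theta_l=\pi$ has $\kappa$-derivative $-\theta_l'/\dot\theta_l$. For $\kappa\le I_2$ we have $\theta_3>\theta_2$. So Lemma 4(b) shows that $T$ increases strictly up to $\kappa_-$ and decreases strictly afterwards.

The diameter is the largest cut time, namely $T(\kappa_-)$. This equals $P(\kappa_-)$ if $\kappa_->I_3$. At $\kappa=I_3$ we have $\lambda_3\equiv a_3$, so $T(I_3)=\pi\sqrt{I_3}$.

**Cut locus.** We find the fibres of the map $\Gamma(n)=E(T(\kappa),n)$.

First we show that $\Gamma(n)=\Gamma(\tilde n)$ implies $\kappa=\tilde\kappa$. Suppose $\kappa<\tilde\kappa$. Both arcs are shortest, so $T(\kappa)=T(\tilde\kappa)$, and therefore $\kappa<\kappa_-$.

If $\kappa=I_3$, the common endpoint is $-1$. Lemma 1 forces $\tilde n_1=0$, so $\tilde\kappa\le I_2$. Then $\theta_2<\pi$, which forces $\tilde n_2=0$. Thus $\tilde\kappa=I_3$, a contradiction.

If $\kappa>I_3$, then $n_3\ne0$ and $\theta_3'(T)<0$. At $(T,n)$, the condition $\delta q=0$ gives $\delta t=0$, and its third coordinate gives $\delta\kappa=0$. Then $\delta\rho_1=\delta\rho_2=0$. Equation (3) and $\sum\rho_l^2=2\kappa$ give $\delta\rho_3=\delta\rho_0=0$. So $\delta\xi=0$, and $E$ is a local diffeomorphism at $(T,n)$ and at $(T,\sigma_3n)$.

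By the sign of $q_3$ in Lemma 1, every point near $\Gamma(n)$ with $q_3\ne0$ is then reached before the cut time by a geodesic with parameter near $\kappa$. Some of these points are also reached before the cut time with parameter near $\tilde\kappa$. This contradicts the uniqueness of shortest geodesics before the cut time.

Now fix $\kappa$. At $\kappa=I_1$ there are just two momenta, and their images have opposite signs of $q_1$. For the other values, (9) shows that at time $T$ only $\theta_3$ equals $\pi$ if $\kappa<\kappa_+$, and only $\theta_2$ if $\kappa>\kappa_+$. Call this index $l$.

The endpoint determines the other two of $\rho_1,\rho_2,\rho_3$. It then determines $\rho_l^2$ by (3) with $k=1$, and $\rho_0$ by $\sum\rho_i^2=2\kappa$. So the endpoint and the sign of $n_l$ determine $\xi$, and hence the geodesic. The fibres are therefore the sets $\{n,\sigma_ln\}$.

If $\kappa=\kappa_+<I_1$, then $T=P$, $\theta_2=\theta_3=\pi$ and $\theta_0=\theta_1=\pi/2$. The two orbits at this level are mapped to the points $e_1$ and $-e_1$.

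The map $\Gamma:\Sigma\to S^3\setminus\{1\}$ is proper, so its image is the corresponding quotient of $\Sigma$. If $\kappa_+=I_1$, this is a sphere modulo a reflection, which is a disc. Otherwise, collapsing the two orbits produces a chain of three spheres, and each is folded to a disc. For $a_1=0$ the two ends of the cylinder $\Sigma$ tend to the identity. ∎

### Proof of Theorem B

Let $d$ be the distance from $1$ in SU(2). We claim that $d(q)<d(-q)$ whenever $q_0>0$.

A shortest geodesic $\gamma$ to $-q$ passes through a point $x$ with $x_0=0$. Since $-x=x^{-1}$, we have $d(-x)=d(x)$. Follow a shortest geodesic to $-x$, and then the remaining part of $-\gamma$. This gives a curve from $1$ to $q$ of length $d(-q)$. If it were shortest, it would be analytic and so would equal $-\gamma$, which starts at $-1$. This proves the claim.

The half-turns are the points with $q_0=0$. By Lemma 1, $q_0$ first vanishes at $T_0$ and changes sign there. The distance in SO(3) is $\min(d(q),d(-q))$, so the cut time is $\min(T_0,T)$.

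By continuity it suffices to compare $T_0$ and $T$ for $\kappa\ne I_1,I_2,I_3$.

* If $\kappa\le\kappa_+$, Lemma 4 gives $\theta_0(P)\ge\pi/2$, so $T_0\le P$. On $[0,P]$ we have $|\theta_l-\theta_0|\le\pi/2$, as in Proposition 5. Hence $T_0\le T$.
* If $\kappa>\kappa_+$, then $T>P$. So $\pi-\theta_0(T)>\pi/2$, and $T<T_0$.

This gives the stated cut loci.

For the diameter, vary $n$ at fixed $t$. By (2) and $\langle q,\eta\rangle=0$, we have $\langle\eta,\delta q\rangle-\langle q,\delta\eta\rangle=0$. By Lemma 1 this reads
$$\sum_{l=0}^3\rho_l^2\theta_l'=0 .$$
So $\theta_0'<0$ on $(0,P]$ by Lemma 4(b). Thus $T_0$ increases up to $\kappa_+$, while $T$ decreases after $\kappa_+$. The diameter is $T_0(\kappa_+)$. It equals $P(\kappa_+)$ if $\kappa_+<I_1$, and $\frac\pi2\sqrt{I_1}$ otherwise. ∎

## 4. The Lorentzian case

### Global hyperbolicity

The functions $c=\arg(q_0+iq_1)$, $q_2$ and $q_3$ are global coordinates on $\widetilde{\mathrm{SL}}_2(\mathbb R)$. Since $q_2^2+q_3^2<q_0^2+q_1^2$, the multiplication law gives
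$$\dot c\ge u_1-\sqrt{u_2^2+u_3^2}\quad\text{along }\dot q=qu,\qquad |c(gh)-c(g)-c(h)|<\tfrac\pi2 .$$

If $I_1<\min(I_2,I_3)$, then along future causal curves $\dot c$ is at least a fixed positive multiple of the speed in a left-invariant Riemannian metric. That metric is complete, so the level sets of $c$ are Cauchy surfaces.

Conversely, suppose for instance that $I_3\le I_1$. Then $h_t=\exp t(e_1+e_3)$, $t\ge0$, is an unbounded causal curve with $0\le c<\pi/2$. In $\mathrm{SL}_2(\mathbb R)$, the elements $h_t$ and $h_t^{-1}$ lie in the same double coset of $\exp(\mathbb Re_1)$. So
$$z_t=h_t\,e^{\phi e_1}\,h_t\,e^{\psi e_1}$$
is central for some $\phi,\psi\in[0,2\pi]$. It lies in the causal future of $h_t$. It takes only finitely many values, because $c(z_t)$ is bounded. Hence some causal diamond is unbounded.

### Nested ellipses

Now let $0\le a_2<a_3<a_1$. Each level $\kappa<I_1$ of $\Sigma$ is a single orbit (1), with $(j,k)=(3,1)$ and $\beta=1-\kappa a_1>0$. The level $\kappa=I_1$ is one point, and its geodesic is the axis.

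Fix $t$ and $\kappa<I_1$. Let $p$, $n$, $m(t)$ have arguments $\varphi-\psi$, $\varphi$, $\varphi+\psi$ in (1). Put $\Delta=1-\mu\operatorname{sn}^2\varphi\operatorname{sn}^2\psi$, where $\mu$ is the squared modulus.

By the addition formulas, each $\Delta\,m_i(t)p_i$ is an affine function of $\operatorname{sn}^2\varphi$. By (6), so is $\Delta\rho_l^2$. The signs in Lemma 1 then force
$$(\rho_2,\rho_3)=\Delta^{-1/2}(C_2\operatorname{sn}\varphi,\ C_3\operatorname{cn}\varphi),\tag{13}$$
with nonzero constants $C_2,C_3$. So for $0<t<T$, the map $n\mapsto(q_2,q_3)$ is a diffeomorphism from the orbit onto the ellipse (7).

**Lemma 6.** For $\kappa<I_1$ and $0<t<T$, both semi-axes satisfy $R_l'<0$.

*Proof.* Write $\lambda=\lambda_l$ and use the notation of (8). Put
$$D=-\frac{(\log R_l^2)'}{wW},\qquad Y=\frac1w\Big(\frac1{\beta W}-\kappa s\Big).$$
Then (8) says that $\kappa D=Y-X$. We have $\dot X=-\lambda(\kappa+X^2)$. From $\dot\lambda^2=F(\lambda)$ we get
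$$s^2=\frac{w(\lambda-a_2)(\lambda-a_3)}{\lambda-a_1},\qquad \dot s=w(2\lambda-a_2-a_3)-\frac{\beta s^2}w,\qquad \dot w=-2\kappa s(\lambda-a_1).$$
Differentiating $wY+\kappa s=1/(\beta W)$ gives
$$\begin{aligned}\dot Y&=-\beta\lambda Y^2-2\kappa a_1sY+\kappa\Big(\frac{\beta s^2}w-2\lambda+a_2+a_3\Big)\\&=-\lambda(\kappa+Y^2)+\frac\kappa\lambda\big[a_1(\lambda Y-s)^2+a_2a_3\big].\end{aligned}$$
Subtracting the equation for $X$ yields
$$\dot D+\lambda(X+Y)D=\frac{a_1(\lambda Y-s)^2+a_2a_3}{\lambda}\ge0.\tag{14}$$
This extends by continuity to $\kappa=0$. If $a_2=0$, the inequality also extends to the isolated zeros of $\lambda$.

Let $L=\int_0^t\lambda$. As $t\to0$ we have $X\sim1/L$ and $Y\sim1/(\beta L)$. For $\kappa\ne0$ this gives $D\sim a_1/(\beta L)>0$, and (14) keeps $D$ positive.

For $\kappa=0$ we get $D\ge0$ by continuity. The right side of (14) is positive for small $t$, because $\lambda Y\to\infty$. So again $D>0$. Since $wW>0$, the lemma follows. ∎

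This has two consequences for $\kappa<I_1$ and $0<t<T(\kappa)$.

**(i) The map $E$ is nondegenerate at $(t,n)$.** If $\delta q=0$, then $\delta t=0$ by (2). Next $\delta\kappa=0$ by (7) and Lemma 6. Finally $\delta n=0$ by (13).

**(ii) If $E(t,\tilde n)=E(t,n)$ and $t\le T(\tilde\kappa)$, then $\tilde n=n$.** By Lemma 3, $T$ is strictly decreasing on $(0,I_1]$. So Lemma 6 applies at all parameters strictly between $\kappa$ and $\tilde\kappa$. If $\kappa\ne\tilde\kappa$, one of the two ellipses lies strictly inside the other, even if the inner one is degenerate. Hence $\tilde\kappa=\kappa$, and (13) gives $\tilde n=n$.

### Cut time for $a_2>0$

By Lemma 2 the cut time is at most $T$. For $\kappa<I_1$, an earlier cut point would be conjugate or would be reached by a second longest geodesic. These possibilities are excluded by (i) and (ii). The result for the axis follows by continuity.

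A null momentum satisfies
$$a_1\langle p,p\rangle=-(a_1-a_2)p_2^2-(a_1-a_3)p_3^2<0.$$
So a null geodesic is a limit of affinely reparametrized timelike geodesics with $T=\infty$. It is therefore longest for all time.

### Cut locus for $a_2>0$

Consider $\Gamma(n)=E(T,n)$ on the open disc $\{\kappa>0\}\subset\Sigma$. Different orbits have disjoint images, because $T$ is strictly monotone. The map $\Gamma$ is proper, because $T\to\infty$ as $\kappa\to0$.

The integral
$$\Theta=\int_{a_2}^{a_3}\frac{x\,dx}{2\sqrt{(\kappa^{-1}-x)(a_1-x)(x-a_2)(a_3-x)}}$$
increases strictly with $\kappa$ and tends to $0$ as $\kappa\to0$. So the orbits on which $\pi/\Theta$ is an integer divide $\{\kappa>0\}$ into a central disc and infinitely many annuli.

Suppose $i<\pi/\Theta<i+1$. By (9), exactly one phase $\theta_l$ equals $\pi$ at time $T$, with $l=3$ for even $i$ and $l=2$ for odd $i$. The image of the orbit lies in $\{q_l=0\}$. By (3) and (13), the fibres of $\Gamma$ on it are the sets $\{n,\sigma_ln\}$.

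If $\pi/\Theta$ is an integer, both phases equal $\pi$, and the orbit is mapped into the axis. There (2) reads $m_1\,\delta c=0$, so the image is a single point.

Each closed piece, with its boundary circles collapsed, is thus a sphere folded by a reflection. This gives the chain of discs.

### The sub-Lorentzian case $a_2=0$

Let $t<T(\kappa)$ and $\kappa<I_1$, and replace $a_2$ by a small $b>0$. By (i) and the implicit function theorem, the resulting Lorentzian metric has a geodesic with the same endpoint. Its length $t_b$ tends to $t$ as $b\to0$, and stays below its cut time.

Every sub-Lorentzian admissible curve is causal for this metric and has the same length in it. So every such curve to the endpoint has length at most $t_b$, hence at most $t$. The same comparison applies to the axis, which is a geodesic for all $b$. Thus the cut time is at least $T$.

For the reverse inequality we use the Pontryagin maximum principle. Abnormal extremals of a contact sub-Lorentzian structure are lightlike (compare [P1]). So longest curves of positive length are normal geodesics, and in particular analytic. Hence no geodesic is longest beyond a Maxwell point.

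If $\kappa<I_1$, any arc longer than $T$ contains an interior subarc of length $T$ with $n_2n_3\ne0$. That subarc ends at a Maxwell point by Lemma 2.

For the axis, choose $l$ with $\theta_l=\pi$ at time $T(I_1)$. For $\kappa$ slightly below $I_1$, take a continuous family of arcs with $\theta_l=\pi$ for which the other one of $n_2,n_3$ vanishes. These arcs end on the axis, at points $\exp(ce_1)$. By Lemma 3 their length $t$ increases as $\kappa$ decreases.

Equation (2) gives $dt=m_1\,dc$, and $m_1\ge\sqrt{I_1}$ on $\Sigma$. Therefore $t\ge\sqrt{I_1}\,c$, which is the length of the axis up to the same point. So the axis is not longest beyond these points, and they converge to its point at time $T(I_1)$. This completes the proof of Theorem C. ∎

**Remark.** We do not determine cut loci for the metrics that are not globally hyperbolic. We note that the complete controllability asserted in [P1] for $I_1=I_2>I_3$ cannot hold. In that case the future cone lies in the half-space $u_1\ge u_2$, which is bounded by the subalgebra $\operatorname{span}(e_1+e_2,e_3)$. Let $H$ be the corresponding connected subgroup. Then every future causal curve projects monotonically to $\widetilde{\mathrm{SL}}_2(\mathbb R)/H\cong\mathbb R$, always in the same direction.
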